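# Partial Serre functors and derived equivalences of Tamari, Cambrian and root-ideal lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Tamari lattice is derived equivalent to the lattice of Dyck paths, as conjectured by Chapoton, and we extend this in two directions. First, the derived category of the cross-Tamari lattice of a moon polyomino depends only on the multiset of its row lengths. Second, in all classical types and in type $G_2$, every Cambrian lattice is derived equivalent to the lattice of order ideals of the root poset. This proves, in these types, Chapoton's conjecture that the latter lattice is fractionally Calabi–Yau. We also deduce that the $m$-Tamari and rational Tamari lattices are fractionally Calabi–Yau.

## 1. Introduction

Fix a field $k$. For a finite poset $X$, let $D(X)$ be the bounded derived category of finite-dimensional representations of $X$, and let $\mathbb S$ be its Serre functor. Write $X\sim Y$ if the incidence algebras of $X$ and $Y$ are derived equivalent. The poset $X$ is *fractionally Calabi–Yau* if $\mathbb S^q\cong[p]$ for some $q>0$ and some $p$. An *ideal* is a down-closed subset, and $J(X)$ is the lattice of ideals of $X$.

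We consider three problems due to Chapoton.

1. The Tamari lattice should be derived equivalent to the distributive lattice of Dyck paths [C1, C2].
2. For every root poset $\Phi^+$, the lattice $J(\Phi^+)$ should be fractionally Calabi–Yau (see [Y, CDIM]).
3. The $m$-Tamari and rational Tamari lattices should be fractionally Calabi–Yau, as predicted in [C2].

### Previous results

The Cambrian lattices $\mathrm{Camb}(\Phi,\gamma)$ for the different Coxeter elements $\gamma$ of a root system $\Phi$ are derived equivalent to each other. This is due to Ladkani [L1] in the simply laced case and to Goguet [Gog] in general. Rognerud [Ro] proved that Tamari lattices are fractionally Calabi–Yau, and Kleinau [K] extended this to all Cambrian lattices.

On the distributive side, Gottesman [Got] proved the fractional Calabi–Yau property for the lattice of paths in a rectangle. Xing [X] and Pan [P] proved a conjecture of [CLR] relating that lattice to rational Dyck lattices. Together these results settle Problem 2 in type $A$.

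These results do not compare the Tamari side with the distributive side. For Problem 1, Chapoton [C2] reports equality of Coxeter polynomials for $n\le 9$. He also announces there a manuscript in preparation with Ladkani, intended to settle the staircase (alt-Tamari) case. I know of no public version of it, and I claim no priority for that case. For general alt $\nu$-Tamari lattices, invariance of the number of linear intervals [CC] and of the orbit structure of rowmotion [A+] is known.

### New results

Von Bell and Ceballos [BC] attach a *cross-Tamari lattice* $\mathrm{Tam}(M)$ to each moon polyomino $M$. The definition is recalled in Section 4.

**Theorem A.** *If two moon polyominoes $M,M'$ have the same multiset of row lengths, then $\mathrm{Tam}(M)\sim\mathrm{Tam}(M')$. In particular, for every lattice path $\nu$, the $\nu$-Tamari lattice, the $\nu$-Dyck lattice and all alt $\nu$-Tamari lattices are derived equivalent.*

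**Theorem B.** *Let $\Phi$ be of type $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$. Then $\mathrm{Camb}(\Phi,\gamma)\sim J(\Phi^+)$ for every Coxeter element $\gamma$.*

**Corollary C.**

*(a) Let $\Phi$ be as in Theorem B, with Coxeter number $h$ and $N$ positive roots. Then $\mathbb S^{2h+2}\cong[2N]$ on $D(J(\Phi^+))$. In types $B_n$, $C_n$, $D_{2n}$ and $G_2$, we have $\mathbb S^{h+1}\cong[N]$.*

*(b) Let $k$ be algebraically closed and let $a,b$ be coprime positive integers. On the derived category of the rational Tamari lattice $\mathrm{Tam}_{a,b}$ we have $\mathbb S^{a+b+1}\cong[(a-1)(b-1)]$. The $m$-Tamari lattices are the case $(a,b)=(n,mn+1)$.*

This solves Problems 1 and 3, and it solves Problem 2 for every infinite family. Types $E_6,E_7,E_8,F_4$ are not treated here.

### Method

The key idea comes from Ueda's work on Nakayama algebras [U, Lemma 2.19 and §5.2]. He slides the rows of a family of exceptional objects by applying the Serre functor of one tensor factor only. We apply such a *partial Serre functor* to subposets of a product $H\times F$. It replaces the maxima of the classes of a congruence on $F$ by their minima, and the congruence may vary arbitrarily over $H$. This turns noncrossing conditions into nonnesting conditions, one step at a time. Type $D$ needs a second move, based on mesh relations.

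Related tilting constructions appear in [L2, CLR]. The coordinates in Section 4 are a form of bracket vectors; compare [CPS].

## 2. Two criteria for derived equivalence

Subsets of posets carry the induced order, products carry the componentwise order, and $[p,q]$ denotes an interval of integers.

Representations of a finite poset $Z$ are covariant functors. The indecomposable projective $P_z$ is $k$ on $Z_{\ge z}$ and zero elsewhere. The indecomposable injective $I_z$ is $k$ on $Z_{\le z}$ and zero elsewhere. We have $\mathbb SP_z\cong I_z$.

For $X\subseteq Z$, let $\mathcal P(X)$ and $\mathcal I(X)$ be the triangulated subcategories of $D(Z)$ generated by the $P_x$, respectively the $I_x$, with $x\in X$. Restriction to $X$ identifies these modules, and the maps between them, with the indecomposable projectives, respectively injectives, of $X$. Incidence algebras have finite global dimension, so restriction gives equivalences
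$$\mathcal P(X)\xrightarrow{\ \simeq\ }D(X)\xleftarrow{\ \simeq\ }\mathcal I(X).\tag{1}$$

**Lemma 2.1 (partial Serre functor).** *Let $H,F$ be finite posets. For each $h\in H$, let $\rho_h:F\to F_h$ be a monotone map of finite posets with a left adjoint $\lambda_h$ and a right adjoint $\mu_h$. Then the following subposets of $H\times F$ are derived equivalent:*
$$X^\lambda=\{(h,x):x\in\operatorname{im}\lambda_h\},\qquad X^\mu=\{(h,x):x\in\operatorname{im}\mu_h\}.$$

No compatibility between different $h$ is required.

*Proof.* The adjunctions say that $y\le\rho_hx\iff\lambda_hy\le x$ and $\rho_hx\le y\iff x\le\mu_hy$. Hence the exact functor $\rho_h^*$ satisfies
$$\rho_h^*P_y=P_{\lambda_hy},\qquad \rho_h^*I_y=I_{\mu_hy}.$$
Both the projectives and the injectives generate $D(F_h)$. Therefore
$$\mathcal P(\operatorname{im}\lambda_h)=\mathcal I(\operatorname{im}\mu_h)\quad\text{in }D(F).\tag{2}$$

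Let $\Psi$ be the derived tensor product with the bimodule $kH\otimes_k(kF)^*$, where $kH$ and $kF$ are the incidence algebras. Since $(kF)^*$ is derived invertible, $\Psi$ is an autoequivalence of $D(H\times F)$. It sends $P_{(h,x)}=P_h\boxtimes P_x$ to $P_h\boxtimes I_x$.

Thus $\Psi\mathcal P(X^\mu)$ is generated by the subcategories $P_h\boxtimes\mathcal I(\operatorname{im}\mu_h)$. By (2), it equals $\mathcal P(X^\lambda)$. Now apply (1). ∎

**Lemma 2.2.** *Let $X,Y$ be subsets of a finite poset $Z$. Let $\mathcal M\subseteq D(Z)$ be a triangulated subcategory containing $P_x$ for all $x\in X$ and $I_y$ for all $y\in Y$. Suppose that every nonzero object of $\mathcal M$ has nonzero restriction both to $X$ and to $Y$. Then $X\sim Y$.*

*Proof.* Let $M\in\mathcal M$. By (1), there is $N\in\mathcal P(X)$ with $N|_X\cong M|_X$. Restriction $\operatorname{Hom}(N,M)\to\operatorname{Hom}(N|_X,M|_X)$ is bijective, because this holds when $N$ is a shift of some $P_x$ with $x\in X$. So the isomorphism lifts to a map $N\to M$. Its cone lies in $\mathcal M$ and vanishes on $X$, hence is zero.

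Thus $\mathcal M=\mathcal P(X)$. Dually, $\mathcal M=\mathcal I(Y)$. Apply (1). ∎

## 3. The exchange theorem

All chains in this section are finite and nonempty.

A *chain functor* $Q$ is a functor from chains and maximum-preserving monotone maps to finite posets and monotone maps, such that $f\le g$ pointwise implies $Q(f)\le Q(g)$ pointwise. Call $Q$ *total* if it is defined, with the same properties, on all monotone maps of chains.

A chain functor preserves adjunctions, since these are expressed by the inequalities $\mathrm{id}\le\rho\lambda$ and $\lambda\rho\le\mathrm{id}$.

Let $C'\subseteq C$ be a subchain, containing $\max C$ unless $Q$ is total. The inclusion has a monotone retraction, so $Q(C')\to Q(C)$ is an order embedding. We identify $Q(C')$ with its image.

Write $\bot*C$ and $C*\top$ for $C$ with a new least or a new greatest element. Define
$$(\mathsf LQ)(C)=Q(\bot*C),\qquad(\mathsf GQ)(C)=Q(C*\top),$$
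$$(\mathsf R^+Q)(C)=\{(c,x)\in C\times Q(C):x\in Q(C_{\ge c})\},$$
$$(\mathsf R^-Q)(C)=\{(c,x)\in C\times Q(C):x\in Q(C_{\le c})\}.$$
The last operation is used only when $Q$ is total. A map $f$ acts on $\mathsf R^\pm Q$ by $(c,x)\mapsto(fc,Q(f)x)$. These operations produce chain functors, and they preserve totality.

**Theorem 3.1 (exchange).** *Let $Q$ be a chain functor. Let $w$ be a word in $\mathsf L,\mathsf G,\mathsf R^+,\mathsf R^-$, not involving $\mathsf R^-$ unless $Q$ is total. Then for every chain $C$,*
$$(w\mathsf LQ)(C)\sim(w\mathsf GQ)(C).$$

*Proof.* We first claim that $w$ and $C$ determine a finite poset $H$, a chain $E$ and subchains $E_h\subseteq E$ for $h\in H$, such that
$$(wQ')(C)\cong\{(h,x)\in H\times Q'(E):x\in Q'(E_h)\}\tag{3}$$
for every $Q'$ to which $w$ applies. Moreover, every $E_h$ contains $\max E$ if $w$ does not involve $\mathsf R^-$.

For the empty word, let $H$ be a point and $E_h=E=C$. Appending $\mathsf L$ or $\mathsf G$ on the right of $w$ adjoins a least or greatest element to $E$ and to every $E_h$. Appending $\mathsf R^+$ replaces $H$ by $\{(h,c)\in H\times E:c\in E_h\}$, with subchains $(E_h)_{\ge c}$. The case of $\mathsf R^-$ is the same, with $(E_h)_{\le c}$. This proves the claim.

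Now identify both $\bot*E$ and $E*\top$ with the chain $J(E)$, by
$$\bot\mapsto\varnothing,\quad e\mapsto E_{\le e}\qquad\text{and}\qquad e\mapsto E_{<e},\quad\top\mapsto E,$$
respectively. Do the same for each $E_h$. Consider the map
$$r_h:J(E)\to J(E_h),\qquad A\mapsto A\cap E_h.$$
Its left adjoint is the inclusion $\bot*E_h\subseteq\bot*E$ under the first identification. Its right adjoint is the inclusion $E_h*\top\subseteq E*\top$ under the second. All three maps preserve maxima when $\max E\in E_h$. So $Q$ can be applied to them.

Apply Lemma 2.1 with $F=Q(J(E))$ and $\rho_h=Q(r_h)$. By (3) for $Q'=\mathsf LQ$ and $Q'=\mathsf GQ$, the resulting posets are $(w\mathsf LQ)(C)$ and $(w\mathsf GQ)(C)$. ∎

The functor $Q$ may itself be built from these operations. So any occurrence of $\mathsf L$ in a word may be replaced by $\mathsf G$ without changing the derived category.

## 4. Proof of Theorem A

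A *moon polyomino* is a finite nonempty set $M\subseteq\mathbb Z^2$ of *cells* whose rows and columns are intervals, and such that the column sets of any two rows are nested.

Two cells are *incompatible* if one is strictly northeast of the other and the rectangle they span lies in $M$. A *filling* is a maximal set of pairwise compatible cells. An *increasing rotation* turns one filling into another by replacing a single cell with a cell strictly northeast of it. The poset $\mathrm{Tam}(M)$ consists of the fillings, with the order generated by increasing rotations.

The lattice points weakly above a path $\nu$, inside its bounding rectangle, give the $\nu$-Tamari lattice. Permuting the columns of this shape gives the alt $\nu$-Tamari lattices, among them the $\nu$-Dyck lattice; see [CC] and [BC, §2.4]. So it suffices to prove the first assertion of Theorem A.

### Coordinates

Repeatedly remove a shorter one of the top and bottom rows of $M$. This lists the rows as $r_1,\dots,r_n$, with column sets $C_1\subseteq\dots\subseteq C_n$. Each $r_i$ with $i<n$ is either *upper* (above all later rows) or *lower* (below all later rows).

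For $i<j$, the cells $(p,r_i)$ and $(q,r_j)$ are incompatible exactly when $q\in C_i$ and
$$q<p\ \text{ if $r_i$ is upper},\qquad q>p\ \text{ if $r_i$ is lower}.\tag{4}$$

Given a filling $F$, let $S_i$ be the set of $p\in C_i$ such that $(p,r_i)$ is compatible with all cells of $F$ in earlier rows. Thus $S_1=C_1$. By (4), a later cell of $F$ whose column belongs to $C_i$ has its column in $S_i$.

Suppose that $S_i\neq\varnothing$ and that $r_i$ is upper. Then $(\min S_i,r_i)$ is compatible with all of $F$, so it belongs to $F$. Let $c_i$ be the largest column occupied in $r_i$. By maximality, the occupied columns of $r_i$ are exactly $(S_i)_{\le c_i}$, and
$$S_{i+1}=(S_i)_{\ge c_i}\cup(C_{i+1}\setminus C_i)\ne\varnothing.\tag{5}$$
For a lower row, let $c_i$ be the smallest occupied column and reverse the inequalities. The occupied columns of the last row are $S_n$.

Conversely, any successive choices $c_i\in S_i$, for $1\le i<n$, define a compatible set by these rules. Every column of $S_{i+1}$ is occupied in some row later than $r_i$. In particular,
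$$\text{column }c_i\text{ is occupied in a row later than }r_i.\tag{6}$$
By (4) and (6), no cell can be added. So fillings correspond bijectively to these vectors $c=(c_1,\dots,c_{n-1})$.

Let $\mathbf 1$ be the total chain functor whose value is always a point. Put $\mathsf R_i=\mathsf R^+$ if $r_i$ is upper and $\mathsf R_i=\mathsf R^-$ if it is lower. Put $w_i=\mathsf L^p\mathsf G^q$ if $C_{i+1}$ extends $C_i$ by $p$ columns on the left and $q$ on the right. By (5), the vectors, ordered componentwise, form the poset
$$(\mathsf R_1w_1\cdots\mathsf R_{n-1}w_{n-1}\mathbf 1)(C_1).\tag{7}$$

**Proposition 4.1.** *This bijection is an isomorphism from $\mathrm{Tam}(M)$ to the poset (7).*

*Proof.* Let $F,F'$ be fillings with vectors $c,c'$. Suppose that $c_i>c_i'$ for some $i$. If $r_i$ is upper, consider $(c_i,r_i)\in F$ and a later cell of $F'$ in column $c_i'$. If $r_i$ is lower, consider a later cell of $F$ in column $c_i$ and $(c_i',r_i)\in F'$. These later cells exist by (6).

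In both cases, a cell of $F$ is northeast of, and incompatible with, a cell of $F'$. This cannot happen for an increasing rotation $F\to F'$, where only the two exchanged cells can be incompatible. So increasing rotations increase the vector.

Conversely, suppose that $c'$ covers $c$ in (7), and let $i$ be the first index where they differ. A half-turn of $M$ reverses both orders and interchanges upper and lower rows. So we may assume that $r_i$ is upper. Let $y=c_i$, and let $y^+\le c_i'$ be its successor in $S_i$.

The tails $c_{>i}$ and $c'_{>i}$ lie in $Q((S_i)_{\ge y})$, where $Q$ is the part of (7) following $\mathsf R_i$. Let $\pi$ be the endomorphism of $(S_i)_{\ge y}$ that sends $y$ to $y^+$ and fixes everything else. Put $v=Q(\pi)(c_{>i})$. Then $v\in Q((S_i)_{\ge y^+})$. Since $\pi\ge\mathrm{id}$ and $Q(\pi)$ fixes $c'_{>i}$, we have
$$c\le(c_{<i},y,v)<(c_{<i},y^+,v)\le c'.$$
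Both outer inequalities must be equalities. So $c'$ is obtained by changing $c_i$ from $y$ to $y^+$, and no later entry equals $y$.

It follows that $S_j'=S_j\setminus\{y\}$ for $j>i$. Also, column $y$ contains exactly one cell of $F$ in a row later than $r_i$, because $y$ leaves the sets $S_j$ as soon as it is occupied. The filling $F'$ is obtained by replacing that cell with $(y^+,r_i)$. This is an increasing rotation. ∎

*Proof of Theorem A.* Left-justifying the rows of $M$ gives another moon polyomino. In (7), this replaces every $\mathsf L$ by $\mathsf G$ and changes nothing else. By Theorem 3.1, it preserves the derived category.

The reflection $(p,q)\mapsto(q,p)$ preserves the relation "northeast", so it preserves $\mathrm{Tam}(M)$ up to isomorphism. Left-justify, reflect, and left-justify again. The result is, up to translation, a Young diagram determined by the multiset of row lengths of $M$. ∎

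## 5. Cambrian lattices of types D and B

The Cambrian lattice $\mathrm{Camb}(\Phi,\gamma)$ is the set of $\gamma$-sortable elements of the Weyl group, ordered by inclusion of inversion sets. Its opposite is isomorphic to $\mathrm{Camb}(\Phi,\gamma^{-1})$ [Re].

Suppose that $\Phi$ is simply laced and $\gamma=s_1\cdots s_n$. Let $\omega$ be the skew-symmetric form such that, for $i<j$, the value $\omega(\alpha_i,\alpha_j)$ is $1$ if the two simple roots are adjacent and $0$ otherwise. Then $\omega(\alpha,\beta)$ is odd whenever $\alpha,\beta,\alpha+\beta$ are roots.

We use the alignment criterion of Reading and Speyer [RS, §4]. Combined with the description of inversion sets as closed subsets of $\Phi^+$ with closed complement, it reads as follows.

> A set $I\subseteq\Phi^+$ is the inversion set of a $\gamma$-sortable element if and only if the following hold whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$ and $\omega(\alpha,\beta)>0$:
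>
> (D) if $\alpha+\beta\in I$, then $\alpha\in I$;
>
> (S) if $\alpha,\beta\in I$, then $\alpha+\beta\in I$.

### A chain functor

For a chain $C$, let $K(C)$ be the set of triples $(X^+,X^-,\Sigma)$ such that:

- $X^+$ and $X^-$ are nonempty ideals of $C$;
- $\Sigma$ is a symmetric ideal of $C\times C$ containing $\{\min C\}\times C$ and $X^+\times X^-$;
- $(i,i)\in\Sigma$ implies $i\in X^+\cap X^-$.

Order the triples by componentwise inclusion.

A maximum-preserving monotone map $f:C\to C'$ has the left adjoint $g(c')=\min\{c:f(c)\ge c'\}$, which preserves minima. Define $K(f)$ by taking preimages under $g$ and $g\times g$. This preserves the three conditions and is functorial. Increasing $f$ decreases $g$, and so enlarges preimages of ideals. Hence $K$ is a chain functor. So is its subfunctor $K^\sigma$ defined by $X^+=X^-$.

Let $C'\subseteq C$ contain $\max C$. Then $K(C')\subseteq K(C)$ consists of the triples that are *saturated* for the map $c\mapsto\min C'_{\ge c}$. This means that membership in each of the three sets depends only on the images of the coordinates under this map.

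**Proposition 5.1.** *Let $m\ge2$, and let $\mathrm{pt}$ be a one-element chain. For suitable Coxeter elements,*
$$\mathrm{Camb}(D_{m+1})\cong((\mathsf R^+\mathsf L)^mK)(\mathrm{pt}),\qquad \mathrm{Camb}(B_m)\cong((\mathsf R^+\mathsf L)^mK^\sigma)(\mathrm{pt}).$$

*Proof.* We first describe the right-hand sides. Start from $\mathrm{pt}=\{m\}$, and call the successively adjoined elements $m-1,\dots,0$. In (3), we get $E=[0,m]$. The poset $H$ consists of the vectors $(t_1,\dots,t_m)$ with
$$i\le t_i\le m,\qquad i<j\le t_i\ \Longrightarrow\ t_j\le t_i,\tag{8}$$
and $E_t=[0,m]\setminus\bigcup_i[i,t_i-1]$. Thus $K(E_t)$ consists of the triples saturated for the equivalence relation generated by
$$i\equiv j\qquad(1\le i<j\le t_i).\tag{9}$$

The positive roots of $D_{m+1}$ are $e_j\pm e_i$ for $0\le i<j\le m$. Let $s_\pm$ be the reflections in the simple roots $e_1\pm e_0$, and let $s_i$ be the reflection in $e_{i+1}-e_i$ for $1\le i<m$. Take $\gamma=s_+s_-s_1\cdots s_{m-1}$. Evaluating on simple roots shows that
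$$\omega(e_0,-)=0,\qquad\omega(e_i,e_j)=\operatorname{sgn}(j-i)\quad(i,j\ge1).$$
The following table lists all the triples in the alignment criterion. The indices $i,j,l$ lie in $[1,m]$, with $i<j$.

| | $\alpha$ | $\beta$ | $\alpha+\beta$ | condition |
|---|---|---|---|---|
| 1 | $e_j-e_i$ | $e_l-e_j$ | $e_l-e_i$ | $j<l$ |
| 2 | $e_i\pm e_0$ | $e_j-e_i$ | $e_j\pm e_0$ | |
| 3 | $e_i+e_l$ | $e_j-e_i$ | $e_j+e_l$ | $l\ne i,j$ |
| 4 | $e_i\pm e_0$ | $e_j\mp e_0$ | $e_i+e_j$ | |

Write (D1), (S1), and so on for the corresponding conditions on a set $I\subseteq\Phi^+$.

Conditions (D1) and (S1) say that there is a vector $t$ satisfying (8) such that, for $1\le i<j$, we have $e_j-e_i\in I$ exactly when $j\le t_i$.

Encode the remaining roots as follows. Put
$$X^\pm=\{0\}\cup\{i\ge1:e_i\pm e_0\in I\}.$$
Let $\Sigma\subseteq[0,m]^2$ consist of the pairs with a zero coordinate, the pairs $(i,j)$ of distinct positive indices with $e_i+e_j\in I$, and the pairs $(i,i)$ with $i\in X^+\cap X^-$.

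Condition (D2) says that $X^\pm$ are ideals. Condition (S4) says that $X^+\times X^-\subseteq\Sigma$. The symmetric set $\Sigma$ is an ideal if and only if $(j,l)\in\Sigma$ implies $(i,l)\in\Sigma$ for all positive $i,j,l$ with $i<j$. For $l\ne i,j$ this is (D3). For $l=i$ it is (D4). For $l=j$ it follows from (D2) and (S4). Hence (D2), (D3), (D4) and (S4) together say exactly that $(X^+,X^-,\Sigma)\in K([0,m])$.

It remains to interpret (S2) and (S3). For $i<j\le t_i$, they say that
$$i\in X^\pm\Rightarrow j\in X^\pm,\qquad(i,l)\in\Sigma\Rightarrow(j,l)\in\Sigma\quad(l\ne i,j).$$
The second implication then also holds for $l\in\{i,j\}$. Indeed, $(i,l)\in\Sigma$ gives $(i,i)\in\Sigma$. So $i$, and hence $j$, lies in $X^+\cap X^-$. Thus $(j,j)\in\Sigma$, and so $(j,l)\in\Sigma$. The reverse implications hold because the three sets are ideals. So, given the other conditions, (S2) and (S3) say exactly that the triple is saturated for (9).

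Inclusion of sets $I$ corresponds to the componentwise order on $(t,X^+,X^-,\Sigma)$. This proves the statement for $D_{m+1}$.

Let $\sigma$ be the diagram automorphism $e_0\mapsto-e_0$. Its fixed subgroup is the Coxeter group of type $B_m$, with simple generators $s_+s_-,s_1,\dots,s_{m-1}$ and the induced weak order. A $\sigma$-fixed element has $s_+$ as a left descent if and only if it has $s_-$ as one. So each pass through $\gamma$ in its sorting word uses both or neither, and its sorting words in the two groups agree. Hence $\mathrm{Camb}(B_m)$ is the $\sigma$-fixed subposet of $\mathrm{Camb}(D_{m+1})$. This subposet is given by $X^+=X^-$. ∎

### The result of the exchange

Let $\mathcal T$ be the lattice of ideals of the type $A_{m-1}$ root poset $\{e_j-e_i:1\le i<j\le m\}$. For $T\in\mathcal T$, put
$$u(T)=\max\bigl(\{1\}\cup\{j:e_j-e_1\in T\}\bigr).$$
For $x=(x^+,x^-)\in[0,m]^2$, write $a=\min(x^+,x^-)$ and $b=\max(x^+,x^-)$.

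We consider triples $(T,x,c)$, where $c$ is a partition, possibly empty. They are ordered by inclusion in $T$ and componentwise in $x$ and $c$, with partitions padded by zeros.

For $0\le s\le m$, define $U_s$ as follows. Given $(T,x,c)$ with $c=(c_1,\dots,c_j)$ having $j$ positive parts, insert the two entries $b,a$ into $c$ after position $\min(j,s)$. The triple belongs to $U_s$ if the resulting sequence

- is weakly decreasing,
- has first entry at most $u(T)$, and
- has last entry equal to $j$.

These conditions force $j\le m$. In particular, $U_m$ is given by
$$u(T)\ge c_1\ge\dots\ge c_j\ge b\ge a=j.\tag{10}$$
Let $U_m^\sigma\subseteq U_m$ be the subposet where $x^+=x^-$.

**Proposition 5.2.** *The opposites of $((\mathsf R^+\mathsf G)^mK)(\mathrm{pt})$ and $((\mathsf R^+\mathsf G)^mK^\sigma)(\mathrm{pt})$ are isomorphic to $U_m$ and $U_m^\sigma$, respectively.*

*Proof.* Take a triple in $K([0,m])$ and write $X^\pm=[0,x^\pm]$. A pair $(i,l)$ with $1\le i\le l$ lies outside $\Sigma$ if $i>a$. It lies in $\Sigma$ if $i\le a$ and $l\le b$. The remaining pairs form the rectangle
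$$R(x)=[1,a]\times[b+1,m],$$
and $\Lambda=\Sigma\cap R(x)$ can be any ideal of this rectangle. So $K([0,m])$ is the set of pairs $(x,\Lambda)$, with order
$$(x,\Lambda)\le(x',\Lambda')\iff x\le x'\ \text{ and }\ \Lambda\cap(R(x')\setminus\Lambda')=\varnothing.\tag{11}$$
Write $\Lambda=\{(i,l):1\le i\le a,\ b<l\le c_i\}$, where $m\ge c_1\ge\dots\ge c_a\ge b$. Then (11) is the componentwise order on $(x,c)$.

Put $\tau(i,l)=(m+1-l,m+1-i)$. By (11), the involution
$$(x,\Lambda)\longmapsto\bigl((m-x^+,m-x^-),\ \tau(R(x)\setminus\Lambda)\bigr)\tag{12}$$
reverses the order of $K([0,m])$.

Now compute (3) for $(\mathsf R^+\mathsf G)^m$. Start from $\mathrm{pt}=\{0\}$ and adjoin $1,\dots,m$ in turn. Then $H$ consists of the vectors $0=z_1\le\dots\le z_m$ with $z_i\le i-1$, and $E_z=[z_m,m]$. The map
$$z\longmapsto T=\{e_l-e_i:1\le i<l\le m-z_{m+1-i}\}$$
is an anti-isomorphism $H\to\mathcal T$, and $u(T)=m-z_m$.

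The subposet $K(E_z)$ is defined by $a\ge z_m$ and $[1,z_m]\times[b+1,m]\subseteq\Lambda$. The involution (12) carries it onto the set of $(x,c)$ for which $b$ and all $c_i$ are at most $u(T)$. This is (10). Finally, (12) preserves the condition $x^+=x^-$. ∎

Combining Propositions 5.1 and 5.2 with Theorem 3.1 gives
$$\mathrm{Camb}(D_{m+1})^{\mathrm{op}}\sim U_m,\qquad\mathrm{Camb}(B_m)^{\mathrm{op}}\sim U_m^\sigma.\tag{13}$$

## 6. Proof of Theorem B

The following proposition is the extra step needed in type $D$.

**Proposition 6.1.** *For $0\le s<m$, we have $U_s\sim U_{s+1}$.*

*Proof.* We embed both posets in a larger one and apply Lemma 2.2.

The posets $U_s$ and $U_{s+1}$ contain the same triples whose partition has at most $s$ parts. Call this set $Z_0$. Its elements satisfy $a\le s$.

Let $Z_1$ be the set of triples $(T,x,d)$, where $d=(d_1,\dots,d_{j+1})$ is a partition with $j\ge s+1$, such that
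$$d_1\le u(T),\qquad d_{j+1}=j,\qquad x\in[d_{s+2},d_{s+1}]^2.$$
Give $Z=Z_0\sqcup Z_1$ the componentwise order. No element of $Z_1$ lies below an element of $Z_0$. For fixed $(T,d)$, call the square grid of possible $x$ a *box*. Put
$$X=Z_0\cup\{(T,x,d)\in Z_1:a=d_{s+2}\},$$
$$Y=Z_0\cup\{(T,x,d)\in Z_1:b=d_{s+1}\}.$$
Thus $X$ meets each box in its two lower sides, and $Y$ meets it in its two upper sides.

*Identification of $X$ and $Y$.* Deleting the entry $d_{s+2}=a$, and fixing $Z_0$, gives a bijection $X\to U_{s+1}$. Deleting $d_{s+1}=b$ similarly gives a bijection $Y\to U_s$.

Both are poset isomorphisms. Comparisons within $Z_1$ are unchanged, because the deleted entry is a monotone function of $x$. Whether an element of $Z_0$ lies below another triple depends only on the first $s$ parts of the partitions, besides $T$ and $x$. Finally, after deletion the partition still has more than $s$ parts, so the triple lies below no element of $Z_0$.

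*The subcategory $\mathcal M$.* A complex of representations of $Z$ gives a commutative square of complexes on each unit square of each box. Let $\mathcal M\subseteq D(Z)$ consist of the objects for which all these squares have acyclic total complex. This is a triangulated subcategory.

If three corners of such a square are acyclic, then so is the fourth. By induction across each box, an object of $\mathcal M$ that vanishes on $X$ vanishes everywhere. The same holds for $Y$.

*Projectives.* Let $p=(T',x',d')\in X$, and consider the box over $(T,d)$. The restriction of $P_p$ to this box is zero unless $T'\subseteq T$ and $d'\le d$. In that case its support is given by $x\ge x'$.

We claim that $\min x'\le d_{s+2}$. If $p\in Z_0$, then $\min x'\le s<d_{s+2}$. If $p\in Z_1$, then $\min x'=d'_{s+2}\le d_{s+2}$. So one of the two inequalities in $x\ge x'$ holds throughout the box. All structure maps of $P_p$ in that coordinate direction are therefore isomorphisms on the box. Hence $P_p\in\mathcal M$.

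*Injectives.* Let $q=(T',x',d')\in Y$. If $q\in Z_0$, then $I_q$ vanishes on all boxes. Otherwise, its restriction to the box over $(T,d)$ is zero unless $T\subseteq T'$ and $d\le d'$. In that case its support is given by $x\le x'$, and $\max x'=d'_{s+1}\ge d_{s+1}$. Again, all structure maps in one coordinate direction are isomorphisms on the box. Hence $I_q\in\mathcal M$.

Lemma 2.2 now gives $X\sim Y$. ∎

*Proof of Theorem B.* All Cambrian lattices of a given Dynkin type are derived equivalent [L1, Gog], and the opposite of a Cambrian lattice is a Cambrian lattice of the same type. So it suffices to compare $J(\Phi^+)$ with one Cambrian lattice or its opposite.

**Type A.** The Tamari lattice is a Cambrian lattice, and $J(\Phi^+)$ is the Dyck lattice. Apply Theorem A.

**Types B and C.** These types have the same Weyl group and isomorphic root posets. Use $C_m$, with simple roots $2e_1$ and $e_{i+1}-e_i$. For $1\le i\le l$, the root $e_i+e_l$ covers

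- $e_i+e_{l-1}$ if $l>i$,
- $e_{i-1}+e_l$ if $i>1$, and
- $e_l-e_1$ if $i=1<l$.

So the ideals of $\Phi^+$ are exactly the sets
$$T\cup\{e_i+e_l:1\le i\le j,\ i\le l\le c_i\},$$
where $T\in\mathcal T$, $j\ge0$ and $u(T)\ge c_1\ge\dots\ge c_j\ge j$. By (10), $J(\Phi^+)\cong U_m^\sigma$. Apply (13).

**Type D.** In $D_{m+1}$, the root $e_l\pm e_0$ with $l\ge2$ covers $e_{l-1}\pm e_0$ (with the same sign) and $e_l-e_1$. For $1\le i<l$, the root $e_i+e_l$ covers

- $e_i+e_{l-1}$ if $l>i+1$,
- $e_{i-1}+e_l$ if $i>1$, and
- both $e_l+e_0$ and $e_l-e_0$ if $i=1$.

Consequently, each $(T,x,c)\in U_0$, where $c$ has $j$ parts, gives an ideal
$$T\ \cup\ \{e_i\pm e_0:1\le i\le x^\pm\}\ \cup\ \{e_i+e_l:1\le i\le j,\ i<l\le c_i\}.$$

Conversely, an ideal determines $T$ and $x$, with $b\le u(T)$. If $a=0$, it contains no root $e_i+e_l$ with $i,l\ge1$, and we take $c$ empty. Otherwise, let $j\ge1$ be least such that the ideal contains no $e_j+e_l$ with $l>j$. Put $c_j=j$. For $i<j$, let $c_i$ be the largest $l>i$ with $e_i+e_l$ in the ideal. The cover relations give $a\ge c_1\ge\dots\ge c_j=j$.

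These two constructions are mutually inverse and monotone. So $J(\Phi^+)\cong U_0$. By Proposition 6.1 and (13),
$$J(\Phi^+)\cong U_0\sim U_1\sim\dots\sim U_m\sim\mathrm{Camb}(D_{m+1})^{\mathrm{op}}.$$

**Type $G_2$.** Apply Lemma 2.1 with $H=[0,1]$ and $F=[1,6]$. Let $\rho_0$ be the identity, and let $\rho_1$ be the map onto a two-element chain that collapses $[1,5]$. Then
$$X^\lambda=(\{0\}\times F)\cup\{(1,1),(1,6)\},\qquad X^\mu=(\{0\}\times F)\cup\{(1,5),(1,6)\}.$$
The first poset is a seven-element chain together with one element comparable only to its ends. This is $\mathrm{Camb}(G_2)$. The second is a four-element chain placed below a square. This is $J(\Phi^+)^{\mathrm{op}}$. ∎

## 7. Proof of Corollary C

Derived equivalences commute with Serre functors.

**(a)** Kleinau [K] proves that $\mathbb S^{2h+2}\cong[2N]$ for every irreducible Cambrian lattice. He proves that $\mathbb S^{h+1}\cong[N]$ in a list of types that includes $B_n$, $C_n$, $D_{2n}$ and $G_2$. Apply Theorem B.

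**(b)** The lattices $\mathrm{Tam}_{a,b}$ and $\mathrm{Dyck}_{a,b}$ are the $\nu$-Tamari and $\nu$-Dyck lattices for the lowest path $\nu$ weakly above the diagonal of an $a\times b$ rectangle. By Theorem A, it suffices to treat $\mathrm{Dyck}_{a,b}$.

Put $q=a+b+1$. By [X, P],
$$[1,a+b]\times\mathrm{Dyck}_{a,b}\sim J([1,a]\times[1,b]).$$
By [Got], $\mathbb S^q\cong[ab]$ for the right-hand side. For the chain $[1,a+b]$, it is classical that $\mathbb S^q\cong[a+b-1]$. So, naturally in $M\in D(\mathrm{Dyck}_{a,b})$,
$$P_1[a+b-1]\boxtimes\mathbb S^qM\ \cong\ \mathbb S^q(P_1\boxtimes M)\ \cong\ (P_1\boxtimes M)[ab].$$
Restricting to $\{1\}\times\mathrm{Dyck}_{a,b}$ gives $\mathbb S^q\cong[ab-a-b+1]=[(a-1)(b-1)]$. ∎
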